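\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Fermat's divisor problems]{Smooth values of quadratics at primes,
and Fermat's divisor problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1657 Fermat asked for cubes whose sum of divisors is a square, and for
squares whose sum of divisors is a cube. We show that each problem has
infinitely many solutions, and in fact at least $X^c$ solutions up to $X$,
provided that the primes have a level of distribution sufficiently close to $1$.
This hypothesis is a weak form of the Elliott--Halberstam conjecture and is
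unproved. The main step is unconditional: for few primes $p$ does $p^2+1$ or
$p^2+p+1$ have a prime factor of about the same size as $p$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\sigma$ be the sum-of-divisors function, and consider the two equations
\begin{equation}\label{fermat}
\sigma(n^3)=m^2, \qquad\qquad \sigma(n^2)=m^3.
\end{equation}
The first is solved by $n=1$, $7$ and $751530$, and the second by $n=1$ and
$43098$. The question studied here is whether they have infinitely many
solutions.

We are not able to answer it unconditionally. We answer it under a standard
hypothesis on primes in arithmetic progressions. Reserving the letters $p$, $q$
and $\ell$ for primes, we say that \emph{the primes have level $\theta$} if
\begin{equation}\label{level}
\sum_{q\le x^\theta}\ \max_{1\le a<q}
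\Big|\pi(x;q,a)-\frac{\pi(x)}{q-1}\Big|=o(\pi(x)) \qquad (x\to\infty).
\end{equation}
The Bombieri--Vinogradov theorem gives \eqref{level} for every $\theta<1/2$, and
the Elliott--Halberstam conjecture \cite{EH} gives it for every $\theta<1$.
Note that \eqref{level} involves only prime moduli and asks for no rate of decay.

\begin{thm}\label{main}
There are absolute constants $\theta<1$ and $c>0$ with the following property.
Assume that the primes have level $\theta$. Let $F(n)$ be one of the functions
\[
\sigma(n^2),\qquad \sigma(n^3),\qquad \sum_{d\mid n}d^2,\qquad \sum_{d\mid n}d^3,
\]
and let $k\ge2$ be an integer. If $X$ is sufficiently large, then among the
squarefree $n\le X$ having no prime factor below $\sqrt{\log X}$ there are
\begin{itemize}
\item[(i)] at least $X^c$ for which $F(n)$ is a $k$-th power;
\item[(ii)] at least $X^c$ at which $F$ takes one and the same value.
\end{itemize}
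\end{thm}

Fermat sent out the problems \eqref{fermat} as a challenge in January 1657, and
Frenicle quickly found solutions. Wallis replied by asking for pairs of squares,
like $16$ and $25$, with the same sum of divisors. The early work is described by
Dickson \cite[pp.~54--58]{Di}. Beukers, Luca and Oort \cite{BLO} returned to
these problems, and found among other things a cube greater than $1$ whose
sum of divisors is a cube. As far as we know, neither equation in \eqref{fermat}
has previously been shown to have infinitely many solutions, even on the full
Elliott--Halberstam conjecture.

\begin{cor}
Under the hypothesis of Theorem \ref{main}, each equation in \eqref{fermat} has
infinitely many pairwise coprime solutions $n$, and Wallis's equation
$\sigma(a^2)=\sigma(b^2)$ has infinitely many solutions with $(a,b)=1$.
\end{cor}

\begin{proof}
Given finitely many solutions of one of the equations \eqref{fermat}, part (i)
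with $X$ large gives a solution $n>1$ coprime to all of them. For the second
claim, take two distinct integers from part (ii) and divide them by their greatest
common divisor. Since they are squarefree and $F$ is multiplicative, the quotients
$a\ne b$ are coprime and satisfy $F(a)=F(b)$. Moreover
$\max(a,b)\ge\sqrt{\log X}$.
\end{proof}

Call an integer \emph{$y$-smooth} if it has no prime factor greater than $y$.
There is a well-known route to statements like (i) and (ii), which starts from
many primes $p\le x$ with $F(p)$ being $x^{1-\delta}$-smooth. For Euler's function,
(ii) was obtained in this way by Erd\H{o}s \cite{Er}, and power values are treated
in \cite{BFPS}. There $F(p)$ is linear in $p$, and an upper bound sieve supplies
the primes. In Theorem \ref{main}, $F(p)$ has an irreducible factor
\begin{equation}\label{fdef}
f(p)=p^2+hp+1, \qquad h\in\{-1,0,1\},
\end{equation}
and we need every prime factor of $f(p)$ to lie well below $\sqrt{f(p)}$.

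\begin{thm}\label{smooth}
There are absolute constants $\theta<1$ and $\delta>0$ such that, if the primes
have level $\theta$, then for all large $x$ there are at least $\delta\pi(x)$
primes $p\le x$ for which $(p+1)f(p)$ is $x^{1-\delta}$-smooth.
\end{thm}

For $n^2+1$ with $n$ running over all integers, a result of this kind was proved
unconditionally by Dartyge \cite{D1}. At prime arguments the
Bombieri--Vinogradov theorem leads only to the smoothness bound
$x^{3/2+\varepsilon}$; see Dartyge, Martin and Tenenbaum \cite{DMT}. The recent
Poisson--Dirichlet law for the prime factors of $p-1$ \cite{O} concerns the fixed
residue class $1$, whereas the roots of $f$ vary with the modulus.

A direct use of \eqref{level} does not give Theorem \ref{smooth} either. It
produces a divisor of $f(p)$ of size $x^\theta$, and the cofactor, of size
$x^{2-\theta}>x$, might always be prime. The following unconditional estimate
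closes the gap.

\begin{thm}\label{window}
There is an absolute constant $C\ge1$ such that, for $0<\eta\le1/4$ and
$x\ge x_0(\eta)$, at most $C\eta\,\pi(x)$ primes $p\le x$ are such that $f(p)$
has a prime factor in $(x^{1-\eta},x^{1+\eta}]$.
\end{thm}

The proof of Theorem \ref{window} follows Hooley's treatment \cite{Ho} of the
greatest prime factor of $n^2+1$, which passes through binary quadratic forms to
Kloosterman sums. Sifting the argument of the polynomial as well as its
divisor is an idea found in Dartyge's work \cite{D2} on almost prime arguments.

\medskip

\textbf{Outline of the paper.} Section 2 collects the sieve bound and the
consequence of Weil's estimate that we use, and disposes of the factor $p+1$.
Theorem \ref{window} is proved in Section 3. In Section 4 we combine it with
Chebyshev's method to obtain Theorem \ref{smooth}, and then deduce Theorem
\ref{main}. The hypothesis \eqref{level} is used once, in the proof of Theorem
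\ref{smooth}. All the lemmas and propositions are unconditional.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary estimates}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $f$ as in \eqref{fdef}. Implied constants are absolute. We write $\phi$ for
Euler's function, $\tau(n)$ for the number of divisors of $n$, and $\omega(n)$ for
the number of its distinct prime factors.

Let $\rho(\ell)$ be the number of roots of $f$ modulo $\ell$. For $\ell\ge5$ we
have $\rho(\ell)=1+\chi(\ell)$, where $\chi$ is the nonprincipal character
modulo $4$ if $h=0$, and modulo $3$ if $h=\pm1$. Mertens' estimates for these
two moduli give
\begin{equation}\label{mertens}
\sum_{5\le\ell\le z}\frac{\rho(\ell)\log\ell}{\ell-1}=\log z+O(1),\qquad
\prod_{5\le\ell<z}\Big(1-\frac1\ell\Big)\Big(1-\frac{\rho(\ell)}\ell\Big)
\ll\frac1{\log^2z}
\end{equation}
for $z\ge2$. We also need the elementary bound
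\begin{equation}\label{phimean}
\sum_{m\le M}\Big(\frac{m}{\phi(m)}\Big)^2\ll M \qquad (M\ge1).
\end{equation}

Selberg's sieve will be used in the following form
\cite[Theorem 3.2 and Lemma 4.1]{HR}.

\begin{lem}\label{sieve}
Let $\cA$ be a finite sequence of integers, let $W>0$ and $z\ge2$, and let $\cL$
be a set of primes in $[5,z)$ with product $P$. Let $g$ be a multiplicative
function with $0\le g(\ell)\le3/\ell$ for $\ell\in\cL$. For $d\mid P$, write the
number of terms of $\cA$ divisible by $d$ as $g(d)W+E_d$. Then the number of terms
of $\cA$ coprime to $P$ is
\[
\ll W\prod_{\ell\in\cL}(1-g(\ell))+\sum_{d\mid P,\ d<z^2}3^{\omega(d)}|E_d|.
\]
\end{lem}

Since the primes in $\cL$ are at least $5$, we have $3^{\omega(d)}\le d$ in the
last sum. Our first application is the familiar one to shifted primes.

\begin{lem}\label{linear}
For $0<\delta\le1/4$ and $x\ge x_0(\delta)$, the number of $p\le x$ for which
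$p+1$ has a prime factor greater than $x^{1-\delta}$ is $O(\delta\pi(x))$.
\end{lem}

\begin{proof}
Write $p+1=mq$ with $q>x^{1-\delta}$, so that $m\le2x^\delta$. For each such $m$,
apply Lemma \ref{sieve} to the numbers $j(mj-1)$ with $1\le j\le2x/m$. Take
$z=x^{1/20}$, and let $\cL$ consist of the primes in $[5,z)$ not dividing $m$.
Then $W=2x/m$, $g(\ell)=2/\ell$ and $|E_d|\le2^{\omega(d)}\le d$. Both $p$ and $q$
exceed $z$, so the term with $j=q$ survives the sieve. Hence the number of possible
$q$ is
\[
\ll\frac{x}{m\log^2x}\Big(\frac m{\phi(m)}\Big)^2+z^6.
\]
By \eqref{phimean} and partial summation, the sum of this over $m\le2x^\delta$ is
\[
\ll\frac{x(1+\delta\log x)}{\log^2x}+x^{0.55},
\]
which is $O(\delta\pi(x))$ for large $x$.
\end{proof}

Next we count points on a modular hyperbola. This is standard, but we include the
proof since our intervals may be longer than the modulus. Put $e(t)=e^{2\pi it}$,
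let a bar denote the inverse modulo $r$, and let
\[
K(j,k;r)=\sum_{\substack{b\bmod r\\(b,r)=1}}e\Big(\frac{jb+k\bar b}{r}\Big).
\]
The bound of Weil and Estermann \cite[Corollary 11.12]{IK} states that
\begin{equation}\label{weil}
|K(j,k;r)|\le\tau(r)\,(j,k,r)^{1/2}\,r^{1/2}.
\end{equation}

\begin{lem}\label{hyperbola}
Let $r\ge2$ and $(a,r)=1$, and let $I$ and $J$ be sets of $A$ and $B$ consecutive
integers, respectively. The number of $(s,u)\in I\times J$ with
$su\equiv a\pmod r$ is
\[
\frac{\phi(r)}{r^2}AB+
O\Big(\Big(1+\frac Ar\Big)\Big(1+\frac Br\Big)r^{1/2}\tau(r)^2\log^2r\Big).
\]
\end{lem}

\begin{proof}
Let $\widehat I(j)=\sum_{s\in I}e(-js/r)$, and define $\widehat J$ likewise. By
orthogonality, the number in question equals
\[
\frac1{r^2}\sum_{-r/2<j,k\le r/2}K(j,ak;r)\,\widehat I(j)\widehat J(k).
\]
The term $j=k=0$ is the main term. Put $j^*=\max(1,|j|)$. In the range of
summation we have $|\widehat I(j)|\le(A+r)/j^*$ and
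$|\widehat J(k)|\le(B+r)/k^*$. Also $(j,ak,r)=(j,k,r)$, and by symmetry in $j$
and $k$,
\[
\sum_{(j,k)\ne(0,0)}\frac{(j,k,r)^{1/2}}{j^*k^*}
\ll\log r\sum_{1\le j\le r}\frac{(j,r)}j\ll\tau(r)\log^2r.
\]
Now apply \eqref{weil}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main sieve bound}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a single prime $q$ close to $x$, a residue class modulo $q$ contains too few
integers up to $x$ to be sifted. We therefore sift the pairs $(p,q)$ with
$q\mid f(p)$ all together. The first step is to give these pairs convenient
coordinates. Let
\[
N(r,s)=r^2+hrs+s^2.
\]

\begin{lem}\label{param}
Let $x,Q\ge1$, and put $R=\sqrt Q$ and $U=4x/R$. Suppose that $p\le x$,
$Q<q\le2Q$ and $q\mid f(p)$. Then there are integers $r,s,u$ with
\begin{equation}\label{box}
R/2<r\le2R,\qquad|s|\le2R,\qquad|u|\le U,\qquad su\equiv-1\pmod r,
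\end{equation}
such that
\begin{equation}\label{pq}
q=N(r,s),\qquad rp=N(r,s)\,u+s.
\end{equation}
\end{lem}

\begin{proof}
Write $f(p)=qm$. The form $qY^2+(2p+h)YZ+mZ^2$ is positive definite, and its
discriminant is $(2p+h)^2-4f(p)=h^2-4$, the same as that of $N$. There is only one
class of positive definite forms of discriminant $-3$, and only one of
discriminant $-4$. Hence there are integers $r,s,u,v$ with $rv-su=1$ and
\begin{equation}\label{equiv}
qY^2+(2p+h)YZ+mZ^2=N(rY+uZ,\,sY+vZ).
\end{equation}
In particular $q=N(r,s)\le3\max(r^2,s^2)$.

The substitutions $(r,s)\mapsto(-s,r+hs)$ and $(r,s)\mapsto(-r,-s)$ have
determinant $1$ and preserve $N$. Applying either of them to both $(r,s)$ and
$(u,v)$ preserves \eqref{equiv} and the relation $rv-su=1$. We apply the first if
$|s|>|r|$, and then the second if necessary, and so arrange that
$r\ge\sqrt{q/3}>R/2$. Since $N(r,s)\ge\frac34\max(r^2,s^2)$, we also have
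$r\le2R$ and $|s|\le2R$.

Comparing the middle coefficients in \eqref{equiv} gives
\[
2p+h=2ru+h(rv+su)+2sv.
\]
As $rv=1+su$, this says that $p=ru+hsu+sv$. Multiplying by $r$, we obtain
\[
rp=(r^2+hrs)u+s(1+su)=N(r,s)\,u+s.
\]
Finally $|u|=|rp-s|/q\le2R(x+1)/Q\le U$, and the congruence in \eqref{box} follows
from $rv-su=1$.
\end{proof}

We shall sift in the variables $s$ and $u$, with $r$ held fixed. The primes
dividing $r$ are left out of the sieve, which costs only a bounded factor on
average over $r$.

\begin{prop}\label{dyadic}
For large $x$, uniformly for $x^{3/4}\le Q\le x^{5/4}$, the number of $p\le x$
such that $f(p)$ has a prime factor in $(Q,2Q]$ is $O(x/\log^2x)$.
\end{prop}

\begin{proof}
Define $R$ and $U$ as in Lemma \ref{param}, and let $z=x^{1/200}$. For an integer
$r\in(R/2,2R]$, let $\cA_r$ be the sequence of numbers
\[
a(s,u)=N(r,s)\big(N(r,s)\,u+s\big),
\]
indexed by the pairs $(s,u)$ which satisfy \eqref{box}. Let $\cL_r$ be the set of
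primes in $[5,z)$ not dividing $r$, let $P_r$ be their product, and let $S_r$ be
the number of terms of $\cA_r$ coprime to $P_r$.

Suppose that $p\le x$ and that $q\in(Q,2Q]$ divides $f(p)$. Then
$3p^2\ge q>x^{3/4}$, so both $p$ and $q$ exceed $z$. For the triple $(r,s,u)$
given by Lemma \ref{param} we have $a(s,u)=qrp$, which is coprime to $P_r$.
By \eqref{pq}, the triple determines $p$. It therefore suffices to show that
\begin{equation}\label{goal}
\sum_{R/2<r\le2R}S_r\ll\frac x{\log^2x}.
\end{equation}

Fix $r$, a divisor $d$ of $P_r$, and integers $s_0,u_0$. We count the pairs in
\eqref{box} with $s=s_0+ds'$ and $u=u_0+du'$, where $s',u'\in\ZZ$. The variable
$s'$ runs over $4R/d+O(1)$ consecutive integers, and $u'$ runs over $2U/d+O(1)$
consecutive integers. Since $(d,r)=1$, the congruence in \eqref{box} becomes
\[
(s'+s_0\bar d\,)(u'+u_0\bar d\,)\equiv-\bar d^{\,2}\pmod r.
\]
By Lemma \ref{hyperbola} and the divisor bound, the number of these pairs is
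\begin{equation}\label{class}
\frac{W_r}{d^2}+O(E),\qquad\text{where}\quad
W_r=\frac{8RU\phi(r)}{r^2},\quad E=\Big(1+\frac UR\Big)R^{1/2}x^{1/400}.
\end{equation}
Here the terms $O(1)$ in the two lengths contribute $O((R+U)/r)$, which is $O(E)$.
Our assumption on $Q$ gives
\begin{equation}\label{RE}
RE\ll\big(Q^{3/4}+xQ^{-1/4}\big)x^{1/400}\ll x^{0.94}.
\end{equation}

Now let $\ell\in\cL_r$. As $\ell\nmid r$ and $N(r,s)=r^2f(s/r)$, there are
$\rho(\ell)$ classes $s$ modulo $\ell$ with $\ell\mid N(r,s)$. For these,
$\ell\mid a(s,u)$ for every $u$. For each of the other $\ell-\rho(\ell)$ classes
$s$, there is exactly one class $u$ with $\ell\mid a(s,u)$. Thus the proportion
$g(\ell)$ of pairs modulo $\ell$ with $\ell\mid a(s,u)$ satisfies
\[
1-g(\ell)=\Big(1-\frac1\ell\Big)\Big(1-\frac{\rho(\ell)}\ell\Big),
\qquad 0\le g(\ell)\le\frac3\ell.
\]
Extend $g$ multiplicatively. By the Chinese remainder theorem, the condition
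$d\mid a(s,u)$ confines $(s,u)$ to $g(d)d^2$ classes modulo $d$. By \eqref{class},
the number of terms of $\cA_r$ divisible by $d$ is therefore $g(d)W_r+O(d^2E)$.

From \eqref{mertens} we have
\[
\prod_{\ell\in\cL_r}(1-g(\ell))
\ll\frac1{\log^2z}\prod_{\substack{\ell\mid r\\ \ell\ge5}}
\Big(1-\frac3\ell\Big)^{-1}
\ll\frac1{\log^2x}\Big(\frac r{\phi(r)}\Big)^3.
\]
Since $RU=4x$, Lemma \ref{sieve} now yields
\[
S_r\ll\frac{x}{r\log^2x}\Big(\frac r{\phi(r)}\Big)^2+z^8E.
\]
Sum over $r$. By \eqref{phimean} the first terms contribute $O(x/\log^2x)$, and by
\eqref{RE} the second terms contribute $O(x^{0.98})$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{window}]
The interval $(x^{1-\eta},x^{1+\eta}]$ is covered by the intervals $(Q,2Q]$ with
$Q=2^jx^{1-\eta}<x^{1+\eta}$ and $j\ge0$. For large $x$ there are at most
$4\eta\log x$ of these, and Proposition \ref{dyadic} applies to each.
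\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Smooth values and the proof of Theorem \ref{main}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Following Chebyshev, we measure the part of $\prod_{p\le x}f(p)$ which is made of
primes up to $x$. Define
\[
\kappa(x)=\frac1{\pi(x)\log x}\sum_{p\le x}\
\sum_{\substack{q\mid f(p)\\ q\le x}}\log q.
\]
If $\kappa(x)$ is close to $1$, then the prime factors of $f(p)$ above $x$ have a
product which is, on average, not much larger than $x$. Were almost every $f(p)$
to have such a factor, these factors would be crowded just above $x$, and Theorem
\ref{window} forbids this. The next proposition is the quantitative statement.

\begin{prop}\label{cheb}
There are absolute constants $\theta_0\in(0,1)$ and $\delta\in(0,1/4]$ such that,
for every sufficiently large $x$ with $\kappa(x)\ge\theta_0$, there are at least
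$\delta\pi(x)$ primes $p\le x$ for which $(p+1)f(p)$ is $x^{1-\delta}$-smooth.
\end{prop}

\begin{proof}
With $C$ as in Theorem \ref{window}, put
\[
\eta=\frac1{4C}\le\frac14,\qquad\theta_0=1-\frac\eta5.
\]
Let $\beta\pi(x)$ be the number of $p\le x$ for which the largest prime factor of
$f(p)$ exceeds $x$. By Theorem \ref{window}, this factor is at most $x^{1+\eta}$
for no more than $C\eta\,\pi(x)=\pi(x)/4$ of these primes. Therefore
\begin{equation}\label{lower}
\frac1{\pi(x)\log x}\sum_{p\le x}\ \sum_{\substack{q\mid f(p)\\ q>x}}\log q
\ \ge\ (1+\eta)\beta-\frac\eta4.
\end{equation}
On the other hand, $\sum_{q\mid f(p)}\log q\le\log(3x^2)$ for every $p\le x$. So
for large $x$ the left side of \eqref{lower} is at most
\[
2+\frac{\log3}{\log x}-\kappa(x)\le1+\frac\eta4.
\]
It follows that
\[
1-\beta\ge1-\frac{1+\eta/2}{1+\eta}\ge\frac{2\eta}5.
\]
Thus $f(p)$ is $x$-smooth for at least $\frac25\eta\,\pi(x)$ primes $p\le x$.

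From these primes remove those for which $f(p)$ has a prime factor in
$(x^{1-\delta},x]$, and those for which $p+1$ has a prime factor greater than
$x^{1-\delta}$. By Theorem \ref{window} and Lemma \ref{linear}, at most
$C'\delta\pi(x)$ primes are removed, where $C'$ is absolute. It remains to fix
$\delta\in(0,1/4]$ with $(C'+1)\delta\le2\eta/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Fix $\theta\in(\theta_0,1)$ and assume \eqref{level}. For $q\ge5$, the condition
$q\mid f(p)$ places $p$ in one of $\rho(q)\le2$ classes modulo $q$. These classes
are nonzero, because $f(0)=1$. Discarding the other primes $q$ from the definition
of $\kappa(x)$, we find from \eqref{level} and \eqref{mertens} that
\[
\kappa(x)\ge\frac1{\log x}\sum_{5\le q\le x^\theta}\frac{\rho(q)\log q}{q-1}-o(1)
=\theta-o(1).
\]
Hence Proposition \ref{cheb} applies for all large $x$.
\end{proof}

To pass from smooth values to perfect powers, we use a theorem of van Emde Boas and
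Kruyswijk. A proof is given in \cite[Theorem 1.1]{AGP}.

\begin{lem}\label{davenport}
Let $G$ be a finite abelian group of exponent $k$. Every sequence of at least
$k(1+\log|G|)$ elements of $G$ has a nonempty subsequence with sum zero.
\end{lem}

In the argument below, the count of zero-sum subsets is that of Alford, Granville
and Pomerance \cite{AGP}, and the pigeonhole step for part (ii) is that of
Erd\H{o}s \cite{Er}.

\begin{proof}[Proof of Theorem \ref{main}]
Each of the four functions $F$ is multiplicative and satisfies $F(n)\le n^6$. Their
values at a prime are
\[
p^2+p+1,\qquad(p+1)(p^2+1),\qquad p^2+1,\qquad(p+1)(p^2-p+1),
\]
so $F(p)$ divides $(p+1)f(p)$ for a suitable choice of $h$. Take $\theta$ and
$\delta$ from Theorem \ref{smooth}, and fix $c$ and $\lambda$ with
$0<c<\lambda<\delta$. Given a large number $X$, put
\[
x=(\log X)^{1/(1-\lambda)},\qquad y=x^{1-\delta},\qquad
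t=\Big\lfloor\frac{\log X}{\log x}\Big\rfloor.
\]
Since $\lambda<\delta$, we have $y\log x=o(\log X)$; that is,
\begin{equation}\label{small}
x^y=X^{o(1)}.
\end{equation}

Let $\cS$ be the set of primes $p\in(\sqrt x,x]$ for which $F(p)$ is $y$-smooth.
By Theorem \ref{smooth}, $|\cS|\ge\delta x/(2\log x)$. As
$t\le x^{1-\lambda}/\log x$, the number of subsets of $\cS$ with $t$ elements is
\begin{equation}\label{subsets}
\binom{|\cS|}t\ge\Big(\frac{|\cS|}t\Big)^t
\ge\Big(\frac{\delta x^\lambda}2\Big)^t=X^{\lambda+o(1)}.
\end{equation}
For $T\subseteq\cS$ with $|T|\le t$, let $n_T$ be the product of the primes in
$T$. The integers $n_T$ are distinct and squarefree. They are at most $x^t\le X$,
and their prime factors exceed $\sqrt x\ge\sqrt{\log X}$. Each $F(n_T)$ is
$y$-smooth.

We prove (ii) first. Since $F(n_T)\le X^6$, every exponent in the prime
factorization of $F(n_T)$ is at most $9\log X\le9x$. By \eqref{small}, the number
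of possible values of $F(n_T)$ is at most $(9x+1)^y=X^{o(1)}$. By \eqref{subsets},
some value is taken at least $X^{\lambda+o(1)}\ge X^c$ times.

For (i), let $G=(\ZZ/k\ZZ)^{\pi(y)}$. To each $p\in\cS$ attach the vector of
exponents in the factorization of $F(p)$, reduced modulo $k$. Then $F(n_T)$ is a
$k$-th power exactly when the vectors attached to the primes in $T$ have sum zero.
Call such a set $T$ \emph{null}; the empty set is null. For large $X$,
\[
k(1+\log|G|)=k(1+\pi(y)\log k)\le y.
\]
By Lemma \ref{davenport}, every subset of $\cS$ with at least $y$ elements
contains a nonempty null set.

For each $T\subseteq\cS$ with $|T|=t$, choose a maximal null subset
$T'\subseteq T$. A disjoint union of null sets is null, so $|T\setminus T'|<y$.
Consequently a given $T'$ arises from at most $|\cS|^y\le x^y$ sets $T$. By
\eqref{small} and \eqref{subsets}, there are at least $X^{\lambda+o(1)}\ge X^c$
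different sets $T'$, and the corresponding integers $n_{T'}$ have the required
properties.
\end{proof}

\textbf{Remarks.} The last proof uses the supply of smooth values at a single
value of $x$. Thus, unconditionally, an equation in \eqref{fermat} can have
finitely many solutions only if $\kappa(x)<\theta_0$ for \emph{all} large $x$,
for the corresponding $f$. The Bombieri--Vinogradov theorem gives
$\kappa(x)\ge\frac12-o(1)$, and one expects that $\kappa(x)\to1$.

Something close to Theorem \ref{smooth} is unavoidable for squarefree solutions.
If $q$ divides both $f(p)$ and $f(p')$, where $p<p'\le x$, then $q$ divides
$(p'-p)(p+p'+h)$, and so $q\le2x$. Hence, in a squarefree solution $n$ of
\eqref{fermat} with largest prime factor $x$, no $f(p)$ with $p\mid n$ can be
exactly divisible by the first power of a prime $q>2x$.

We have made no attempt to optimize $\theta_0$. Spectral estimates for the roots
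of quadratic congruences, such as those of Grimmelt and Merikoski \cite{GM}, are
much stronger than Lemma \ref{hyperbola} and should lower the constant $C$. We see
no way, however, of bringing $\theta_0$ down to a known level of distribution by
such means.

\end{document}
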